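\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
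\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Correlations of the Liouville function along power curves]{Correlations of All Orders of the Liouville Function Vanish along Power Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chowla conjecture predicts that $\lambda(n)\lambda(n+h_1)\cdots\lambda(n+h_k)$ has mean zero, where $\lambda$ is the Liouville function. We show that the prediction becomes a theorem, for every $k$ and with Ces\`aro averages over $n\le X$, once the factor $\lambda(n)$ is replaced by $\lambda(\lfloor n^{1-\delta}\rfloor)$, where $\delta\to0$ and $\delta\ge X^{-o(1)}$. We also prove that any number of real multiplicative functions bounded by one are asymptotically independent along power curves such as $(n,n^2/X,\ldots,n^k/X^{k-1})$, and that for almost every $\theta>1$ the sequence $\lambda(\lfloor\theta^n\rfloor)$ has a Bernoulli Furstenberg system. The results are unconditional. They come from an entropy bound for multiplicative functions along cubes of dilations, and from an orthogonality criterion that does not require any bilinear correlation to vanish.
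\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The Liouville function $\lambda$ is the completely multiplicative function with $\lambda(p)=-1$ at every prime. Chowla \cite{Ch65} conjectured that
\begin{equation}\label{E:Chowla}
\sum_{n\le X}\lambda(n)\,\lambda(n+h_1)\cdots\lambda(n+h_k)=o(X)
\end{equation}
for all distinct positive integers $h_1,\ldots,h_k$. With logarithmic averages this was proved for two factors by Tao \cite{Tao16} and for an odd number of factors by Tao and Ter\"av\"ainen \cite{TT19}. With Ces\`aro averages, the case of two factors was settled recently in \cite{OAI26}; see also \cite{Li26}. The results in the literature that cover every number of factors either average over additional variables \cite{MRT15,MRTTZ23} or are conditional. Our starting point is a result of the second kind, due to Frantzikinakis \cite{Fr17}: if $\lambda$ is generic for an ergodic measure, then this measure is Bernoulli and \eqref{E:Chowla} holds.

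The sum in \eqref{E:Chowla} runs over the lattice points on a line in $\R^{k+1}$, and the same randomness is expected of the lattice points next to other curves. For lines with rationally independent slopes, this is a conjecture of Frantzikinakis \cite{Fr20}. Its two-point case was proved, with logarithmic averages, by Crn\v{c}evi\'c, Hern\'andez, Rizk, Sereesuchart, and Tao \cite{CHRST} when one slope is $1$, and by Ter\"av\"ainen and Walker \cite{TW} in general. For three or more factors, it is shown in \cite{TW} that the logarithmic correlations are bounded away from $\pm1$.

We prove full cancellation along a family of nonlinear curves, with any number of factors, a single summation variable, and no exceptional scales. The curves can be very close to the line in \eqref{E:Chowla}, as the following special case shows.

\begin{theorem*}
Let $h_1,\ldots,h_k\in\N$, and let $\delta=\delta(X)$ satisfy $\delta\to0$ and $\delta\ge X^{-o(1)}$. Then
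$$
\sum_{n\le X}\lambda(\fl{n^{1-\delta}})\,\lambda(n+h_1)\cdots\lambda(n+h_k)=o(X).
$$
\end{theorem*}

The Chowla conjecture itself is the case $\delta=0$, and we do not prove it. Our proofs have three ingredients.
\begin{enumerate}
\item If a prime $q$ divides $\fl y+h$, then multiplying $y$ by $1-1/q$ usually leaves the large prime factors of $\fl y+h$ unchanged. The same dilation works for every fixed $h$, and dilations commute. It follows that any product of shifted multiplicative functions has very small entropy along a large cube of dilations (Lemma~\ref{L:code}).

\item On a power curve, a rational dilation of one coordinate is an irrational dilation of another. Along the cube, the fractional parts of that other coordinate are asymptotically independent, so they cannot correlate with a product of small entropy (Proposition~\ref{P:freq}). This is a finitary use of the disjointness of Bernoulli systems from systems of zero entropy \cite{Fu67}.

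\item A function whose translates have no such correlations, even after they are multiplied in pairs, is asymptotically orthogonal to $\lambda$ (Proposition~\ref{P:crit}). We prove this by combining the argument of Daboussi and K\'atai \cite{Da75,Ka86} (see also \cite{BSZ13}) with an orthogonal projection and the theorem of Matom\"aki and Radziwi{\l}{\l} \cite{MR16}.
\end{enumerate}
The use of entropy to separate multiplicative functions from residue classes goes back to \cite{Tao16}. There one has to search for a good scale, which leads to logarithmic averages; our argument needs no such search. Proposition~\ref{P:freq} plays the part that the theorem of Frantzikinakis and Host \cite{FH21} on irrational twists plays in \cite{TW}. The only deep input that we use is \cite{MR16}.

\subsection{Main results}
We write $\E$ for an average over a finite set, $\D$ for the closed unit disc, and $M(f;Y):=\E_{n\le Y}f(n)$. Multiplicative functions are extended by $0$ to the non-positive integers. We fix real numbers $0<A<B$.

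\subsubsection{Chowla's conjecture with one curved factor}

\begin{theorem}\label{T:bent}
Let $\phi=\phi_X$ be one of the following functions:
\begin{enumerate}
\item[(a)] $\phi(n)=cX(n/X)^\beta$, where $c>0$ and $\beta\in\Q\setminus\Z$ are fixed;
\item[(b)] $\phi(n)=n^{\beta}$, where $\beta\in\Q\cap(0,1)$ is fixed;
\item[(c)] $\phi(n)=n^{1-\delta}$, where $\delta=\delta(X)\to0$ and $\delta\ge X^{-o(1)}$.
\end{enumerate}
Let $a_1,\ldots,a_k\in\N$ and $h_1,\ldots,h_k\in\Z$. Then, as $X\to\infty$,
$$
\E_{AX<n\le BX}\,f_0(\fl{\phi(n)})\prod_{j=1}^kf_j(a_jn+h_j)
=M(f_0;\phi(X))\cdot\E_{AX<n\le BX}\prod_{j=1}^kf_j(a_jn+h_j)+o(1),
$$
uniformly over multiplicative functions $f_0\colon\N\to[-1,1]$ and $f_1,\ldots,f_k\colon\N\to\D$.
\end{theorem}

By the prime number theorem $M(\lambda;Y)\to0$. Taking $B=1$ and letting $A\to0$ in case (c) gives the theorem of the previous subsection. The same holds for the M\"obius function.

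\subsubsection{Independence along power curves}
When all the exponents are different, the correlation factors completely. No aperiodicity assumption is needed.

\begin{theorem}\label{T:indep}
Let $c_1,\ldots,c_k>0$, and let $\beta_1,\ldots,\beta_k$ be non-zero rationals such that $1,|\beta_1|,\ldots,|\beta_k|$ are distinct. Then, as $X\to\infty$,
$$
\E_{AX<n\le BX}\,f_0(n)\prod_{j=1}^kf_j\big(\fl{c_jX(n/X)^{\beta_j}}\big)=\prod_{j=0}^kM(f_j;X)+o(1),
$$
uniformly over multiplicative functions $f_0,\ldots,f_k\colon\N\to[-1,1]$. The same holds for Lebesgue almost every $(\beta_1,\ldots,\beta_k)\in\R^k$.
\end{theorem}

Letting each $f_j$ be $\lambda$ or $1$, we get the following.

\begin{corollary}
For every $k\in\N$, each of the $2^k$ sign patterns is taken by
$$
\big(\lambda(n),\ \lambda(\fl{n^2/X}),\ \lambda(\fl{n^3/X^2}),\ \ldots,\ \lambda(\fl{n^k/X^{k-1}})\big)
$$
for $(2^{-k}+o(1))X$ of the integers $n\in(X,2X]$.
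\end{corollary}

\begin{remarks}
$\bullet$ All the arguments in Theorem~\ref{T:indep} have size comparable to $X$, and each factor uses each integer a bounded number of times. So, as in \eqref{E:Chowla}, there is no hidden second average.

$\bullet$ The functions may depend on $X$. For example, $f_j$ can be the indicator of the $X^{\alpha_j}$-smooth numbers. Hence the largest prime factors of the coordinates, measured on the logarithmic scale, are asymptotically independent.

$\bullet$ Theorem~\ref{T:indep} fails for complex valued functions. Take $f_j(n)=n^{it_j}$, where the $t_j$ are not all zero and $t_0+\sum_{j\ge1}\beta_jt_j=0$.
\end{remarks}

\subsubsection{Geometric progressions}
The exponents are also allowed to vary, and this leads to a statement about Furstenberg systems.

\begin{theorem}\label{T:geom}
Let $h_1,\ldots,h_r$ be distinct non-negative integers, where $r\ge1$, and let $1<\theta_0<\theta_1$. Then
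$$
\lim_{N\to\infty}\int_{\theta_0}^{\theta_1}\big|\E_{n\le N}\,\lambda(\fl{\theta^{n+h_1}})\cdots\lambda(\fl{\theta^{n+h_r}})\big|^2\,d\theta=0.
$$
\end{theorem}

Convergence in $L^2$ gives convergence almost everywhere along a subsequence. A diagonal argument over the shifts and the intervals then yields the next corollary, which we phrase in the terminology of \cite{Fr17}.

\begin{corollary}
There are integers $N_i\to\infty$ such that, for almost every $\theta>1$, the sequence $(\lambda(\fl{\theta^n}))_{n\in\N}$ admits correlations for Ces\`aro averages on $([1,N_i])_{i\in\N}$, and its Furstenberg system is the $(\frac12,\frac12)$-Bernoulli shift. In particular, for almost every $\theta>1$, each sign pattern of length $\ell$ occurs in this sequence with upper density at least $2^{-\ell}$.
\end{corollary}

\subsection{A problem}
In case (c) of Theorem~\ref{T:bent}, the displacement $n-\phi(n)$ is at least $X^{1-o(1)}$. A natural next step towards \eqref{E:Chowla} is to make it smaller.

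\begin{problem*}
Prove case (c) of Theorem~\ref{T:bent} for $\delta=X^{-\eta}$, for every fixed $\eta\in(0,1)$.
\end{problem*}

In that range the non-resonance condition of Definition~\ref{D:nonres} fails.

\section{Background, notation, and tools}

\subsection{Conventions}
We write $\e(t):=e^{2\pi it}$, and $\{t\}$ for the fractional part of $t$. For $b\in\N$ we let
$$
g_b(y):=b\cdot\one_{\{y\}<1/b}.
$$
This function has period $1$ and mean $1$, and $g_1=1$.

Most of our objects depend on an index $\nu\to\infty$, which we suppress; an object is \emph{fixed} if it does not depend on $\nu$. Limits and the notation $o(1)$ refer to $\nu\to\infty$ unless we say otherwise. Since the multiplicative functions may depend on $\nu$, all our statements are uniform in them.

Suppose that $|T|\to\infty$, that $|\beta|$ stays between two positive constants, and that $S$ is a fixed bounded interval. Integration by parts gives
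\begin{equation}\label{E:equi}
\int_S\e(Te^{\beta s})\,ds\to0.
\end{equation}
Thus, for $s$ uniform in $S$, the number $Te^{\beta s}$ is asymptotically equidistributed modulo every fixed positive integer.

\subsection{Multiplicative functions in long and short intervals}
The Lipschitz estimate of Granville and Soundararajan, in the form of \cite[Lemma~4]{MR16}, implies that for fixed $0<A<B$ we have
\begin{equation}\label{E:Lip}
\E_{AY<n\le BY}f(n)=M(f;Y)+o(1),\qquad M(f;AY)=M(f;Y)+o(1)
\end{equation}
as $Y\to\infty$, uniformly over multiplicative $f\colon\N\to[-1,1]$.

The next statement is \cite[Theorem~3]{MR16} with $\eta=1/12$, $h=Q_1=H$, and $P_1=(\log H)^{480}$, the other intervals being those given explicitly in \cite[Section~2]{MR16}.

\begin{theorem}[Matom\"aki, Radziwi{\l}{\l}]\label{T:MR}
Let $H$ be large, and let $Y$ be large in terms of $H$. There are finitely many intervals $[P_i,P_i']\subset[2,\exp(\sqrt{\log Y})]$ with
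$$
\sum_i\frac{\log P_i}{\log P_i'}\ll\frac{\log\log H}{\log H}
$$
such that the following holds. If $\cS$ is the set of integers in $[Y,2Y]$ that have a prime factor in each of these intervals, then every multiplicative $f\colon\N\to[-1,1]$ satisfies
$$
\frac1Y\int_Y^{2Y}\Big|\frac1H\sum_{\substack{y\le n\le y+H\\ n\in\cS}}f(n)-\frac1Y\sum_{n\in\cS}f(n)\Big|^2dy\ll(\log H)^{-39}.
$$
\end{theorem}

\subsection{Configurations and non-resonance}
We deduce our main results from one statement about integrals along power curves.

\begin{definition}
A \emph{configuration} consists of fixed integers $k\ge1$, $h_0=0$, $h_1,\ldots,h_k\in\Z$, and $b_0,\ldots,b_k\in\N$, together with the following objects, which may depend on $\nu$:
\begin{itemize}
\item positive numbers $X_0,\ldots,X_k$, all tending to infinity;
\item real numbers $\beta_0,\ldots,\beta_k$, whose absolute values stay between two positive constants;
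\item multiplicative functions $f_0\colon\N\to[-1,1]$ and $f_1,\ldots,f_k\colon\N\to\D$.
\end{itemize}
For $s\in\R$ and $0\le j\le k$ we put
$$
y_j(s):=X_je^{\beta_js},\qquad F_j(s):=f_j(\fl{y_j(s)}+h_j)\,g_{b_j}(y_j(s)).
$$
\end{definition}

Split the primes into classes $\P_1,\ldots,\P_k$ by placing the $i$-th prime in $\P_j$ when $i\equiv j\pmod k$. For a finite set of primes $\omega$ and $1\le j\le k$, let
$$
\ell_j(\omega):=\sum_{q\in\omega\cap\P_j}\log\frac q{q-1},\qquad \rho_j:=\frac{\beta_0}{\beta_j},\qquad \tau(\omega):=\sum_{j=1}^k\rho_j\,\ell_j(\omega).
$$
The numbers $q/(q-1)$ are multiplicatively independent, as one sees by looking at the largest prime involved. Hence the sums $\sum_j\ell_j(\omega)$ are distinct for distinct $\omega$, and so are the vectors $(\ell_1(\omega),\ldots,\ell_k(\omega))$.

\begin{definition}\label{D:nonres}
A configuration is \emph{non-resonant} if
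$$
X_0\,\Big|\sum_\omega c_\omega\,e^{\tau(\omega)}\Big|\to\infty
$$
for every fixed, finitely supported family of integers $(c_\omega)$ that are not all zero.
\end{definition}

\begin{theorem}\label{T:master}
For every non-resonant configuration, every fixed compact interval $J$, and every fixed continuous function $w$ on $J$, we have
$$
\int_Jw\,F_0F_1\cdots F_k\,ds=M(f_0;X_0)\int_Jw\,F_1\cdots F_k\,ds+o(1).
$$
\end{theorem}

The exponents $\beta_1,\ldots,\beta_k$ need not be distinct here. We prove the theorem in Sections~\ref{S:freq} and~\ref{S:crit}. Its hypothesis is easy to check in the following cases.

\begin{lemma}\label{L:nonres}
There is a Lebesgue null set $\mathcal N_k\subset\R^k$ such that a configuration is non-resonant in each of the following cases:
\begin{enumerate}
\item $\rho_1,\ldots,\rho_k$ are fixed elements of $\Q\setminus\Z$;
\item $(\rho_1,\ldots,\rho_k)$ is fixed and lies outside $\mathcal N_k$;
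\item $\rho_1=\cdots=\rho_k=1-\delta$, where $\delta\to0$ and $\delta\ge X_0^{-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P:=\sum_\omega c_\omega e^{\tau(\omega)}$. In the first two cases it suffices to show that $P\neq0$.

(1) This is the linear independence of radicals, which goes back to Besicovitch \cite{Be40}; we recall the argument. For $\omega\ne\omega'$, the number $\alpha=e^{\tau(\omega)-\tau(\omega')}$ is a product of rational powers of primes. The largest prime in $\omega\triangle\omega'$ appears with exponent $\pm\rho_j\notin\Z$ for some $j$, so $\alpha$ is irrational. Let $d\ge2$ be minimal with $\alpha^d\in\Q$. All conjugates of $\alpha$ have modulus $\alpha$ and their product is rational, so $\alpha$ has degree at least $d$. Hence its minimal polynomial is $x^d-\alpha^d$, and its trace is zero. If $P=0$, we divide by $e^{\tau(\omega')}$ and take the trace in a number field containing all the terms. This gives $c_{\omega'}=0$ for every $\omega'$, a contradiction.

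(2) As a function of $(\rho_1,\ldots,\rho_k)$, the sum $P$ is a non-trivial combination of distinct exponentials. It is real analytic and not identically zero, so its zero set is null. There are only countably many families $(c_\omega)$.

(3) Since the sums $\sum_j\ell_j(\omega)$ are distinct, $P$ is an entire function of $\delta$ that is not identically zero. Hence $|P|\gg\delta^a$ for some fixed $a$ and all small $\delta>0$, and $X_0\delta^a\to\infty$.
\end{proof}

\section{Absence of frequencies}\label{S:freq}

\subsection{Statement and sketch of the proof}
In this section we prove the following.

\begin{proposition}\label{P:freq}
Consider a non-resonant configuration with $\beta_0=1$. Let $I$ be a fixed bounded interval and let
\begin{equation}\label{E:Psi}
\Psi=\one_I\cdot G_1\cdots G_r,
\end{equation}
where $r\ge0$ is fixed and each $G_i(s)$ equals $F_j(s+a)$ or $\overline{F_j(s+a)}$ for some fixed $j\in\{1,\ldots,k\}$ and $a\in\R$ depending on $i$. Then for every fixed integer $\xi\ne0$ we have
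$$
\int_\R\Psi(s)\,\e(\xi y_0(s))\,ds\to0.
$$
\end{proposition}

The integral is unchanged when $s$ is shifted by $\tau(\omega)$, so we may average over a large cube of such shifts. Along this cube, the values of $\Psi$ are close to a member of a short list of vectors, while the values of $\e(\xi y_0)$ behave like independent random phases. Random phases are unlikely to correlate with any vector from a short list.

\subsection{Step 1 (Averaging over a cube)}
Fix a large integer $Z$; we let it tend to infinity after $\nu$. Implied constants in this section do not depend on $Z$ or $\nu$, and $\nu$ is always assumed to be large in terms of $Z$. Let $\Omega$ be the family of all sets of primes up to $Z$, and put
$$
K:=|\Omega|,\qquad\varepsilon:=(\log Z)^{-1/(6k)}.
$$
By Mertens' theorem, $|\tau(\omega)|\ll\log\log Z$ for $\omega\in\Omega$. So there is an interval $S$, independent of $\nu$ and of length $O(\log\log Z)$, that contains all the intervals $I-\tau(\omega)$. Let $s$ be uniformly distributed in $S$, and write $\E_s$ for the expectation. Define random vectors $v,z\in\mathbb C^\Omega$ by
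$$
v_\omega:=\Psi(s+\tau(\omega)),\qquad z_\omega:=\e\big(\xi y_0(s+\tau(\omega))\big).
$$
The integral in Proposition~\ref{P:freq} equals
\begin{equation}\label{E:cube}
|S|\cdot\E_s\,\E_{\omega\in\Omega}\,v_\omega z_\omega.
\end{equation}
We divide each $G_i$ by the corresponding constant $b_j$, so that $G_i$ and $\Psi$ take values in $\D$.

\subsection{Step 2 (The entropy bound)}

\begin{lemma}\label{L:code}
There is a finite non-empty set $\cC\subset\D^\Omega$, which may depend on $\nu$, such that
$$
\log|\cC|\ll\varepsilon^{1/2}K,\qquad \E_s\min_{x\in\cC}\E_{\omega\in\Omega}|v_\omega-x_\omega|\ll\varepsilon.
$$
\end{lemma}

\begin{proof}
We may multiply approximating vectors coordinatewise, so it suffices to treat the factors of \eqref{E:Psi} one at a time. The vector $(\one_I(s+\tau(\omega)))_{\omega}$ takes only $O(K)$ values, and we can list them all. Each of the other factors has the form
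$$
G(s)=f(\fl{u(s)}+h)\,\one_{\{u(s)\}<1/b},\qquad u(s)=Ue^{\beta_js},
$$
where $f\colon\N\to\D$ is multiplicative, $U\to\infty$, and $h,b,j$ are fixed. Put
$$
u_\omega:=u(s+\tau(\omega)),\qquad n_\omega:=\fl{u_\omega}+h.
$$
Since $\beta_j\rho_j=1$, we have
\begin{equation}\label{E:move}
u_{\omega\setminus\{q\}}=(1-1/q)\,u_\omega\qquad\text{for }q\in\omega\cap\P_j.
\end{equation}
Call $q\in\omega\cap\P_j$ a \emph{move at $\omega$} if $q\,n_{\omega\setminus\{q\}}=(q-1)\,n_\omega$, and call $\omega$ a \emph{root} if there is no move at $\omega$. Starting from any $\omega$ and repeatedly removing the smallest move, we reach a root $\omega^*$.

Write $n=n^\flat n^\sharp$, where the prime factors of $n^\flat$ are at most $Z$ and those of $n^\sharp$ exceed $Z$. A move does not change $n^\sharp$. Therefore
\begin{equation}\label{E:root}
f(n_\omega)=f(n_\omega^\flat)\,f(n_{\omega^*}^\sharp).
\end{equation}

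\medskip
\noindent\emph{Roots are rare.}
Let $\kappa:=1/\log Z$ and $\vartheta:=\{u_\omega\}$. Suppose that $\kappa\le\vartheta\le1-\kappa$, and that $n_\omega=qm$ for some $m\in\N$ and some $q\in\omega\cap\P_j$ with $q>(|h|+1)/\kappa$. By \eqref{E:move},
$$
u_{\omega\setminus\{q\}}+h=(q-1)m+\vartheta+\frac{h-\vartheta}q.
$$
The integer part of the right side is $(q-1)m$, so $q$ is a move at $\omega$. By \eqref{E:equi}, it follows that the probability that $\omega$ is a root is at most
$$
2\kappa+\prod_{\substack{q\in\omega\cap\P_j\\ q>(|h|+1)/\kappa}}\Big(1-\frac1q\Big)+o(1).
$$
The average of this product over $\omega\in\Omega$ is
$$
\prod_{\substack{q\in\P_j\\ (|h|+1)/\kappa<q\le Z}}\Big(1-\frac1{2q}\Big)\ll\Big(\frac{\log\log Z}{\log Z}\Big)^{1/(2k)}\ll\varepsilon^2.
$$
Here we used that the sum of $1/q$ over the primes of $\P_j$ in any interval is within $O(1)$ of $1/k$ times the sum over all primes in that interval. By Markov's inequality, there are at most $\varepsilon K$ roots with probability $1-O(\varepsilon)$.

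\medskip
\noindent\emph{The small primes carry little information.}
Let $R:=\prod_{q\le Z}q^Z$ and $D:=\prod_{q\le Z}q(q-1)$, the products being over primes. For each $\sigma\in\Omega$ that is disjoint from $\P_j$, put
$$
T_\sigma:=\fl{bDu_\sigma}\bmod bD^2R,
$$
and let $T:=(T_\sigma)_\sigma$. The logarithm of the number of possible values of $T$ is
$$
\ll Z^2\,K\,2^{-|\P_j\cap[1,Z]|}\ll\varepsilon K.
$$
Let $\omega\in\Omega$ and $\sigma:=\omega\setminus\P_j$. By \eqref{E:move} we have $bu_\omega=bDu_\sigma/d$, where $d:=D\prod_{q\in\omega\cap\P_j}(1-1/q)$ is an integer that divides $D^2$. Hence $T$ determines $\fl{bu_\omega}=\fl{\fl{bDu_\sigma}/d}$ modulo $bR$. In particular, $T$ determines $n_\omega$ modulo $R$, and it determines whether $\{u_\omega\}<1/b$.

Moreover, \eqref{E:move} gives $|q\,n_{\omega\setminus\{q\}}-(q-1)n_\omega|\le Z+|h|<R$, so this integer is zero exactly when it is divisible by $R$. Thus $T$ also determines the moves, the roots, and the map $\omega\mapsto\omega^*$.

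\medskip
\noindent\emph{The list.}
Choose an $\varepsilon$-net in $\D$ with $O(\varepsilon^{-2})$ points. For each value of $T$ that gives at most $\varepsilon K$ roots, and each assignment of points $\zeta_\sigma$ of the net to the roots $\sigma$, put in $\cC$ the vector
$$
x_\omega:=\one_{\{u_\omega\}<1/b}\cdot f(\gcd(n_\omega,R))\cdot\zeta_{\omega^*}.
$$
This vector depends only on $T$ and on the assignment. Hence
$$
\log|\cC|\ll\varepsilon K\log(1/\varepsilon)\ll\varepsilon^{1/2}K.
$$
Given $s$ with at most $\varepsilon K$ roots, choose each $\zeta_\sigma$ within $\varepsilon$ of $f(n_\sigma^\sharp)$. By \eqref{E:root}, the number $x_\omega$ is then within $\varepsilon$ of $G(s+\tau(\omega))$ unless $n_\omega^\flat\ne\gcd(n_\omega,R)$. This exception requires that $q^Z\mid n_\omega$ for some prime $q\le Z$, which for each $\omega$ has probability $O(2^{-Z})$ by \eqref{E:equi}. The lemma follows.
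\end{proof}

\subsection{Step 3 (Using non-resonance)}

\begin{proof}[Proof of Proposition~\ref{P:freq}]
For integers $c_\omega$ that are not all zero, non-resonance and \eqref{E:equi} give
$$
\E_s\prod_{\omega\in\Omega}z_\omega^{c_\omega}=\E_s\,\e\Big(\xi X_0e^s\sum_\omega c_\omega e^{\tau(\omega)}\Big)\to0.
$$
So the law of $z$ converges weakly to the Haar measure on the torus $\{|z_\omega|=1\}^\Omega$.

Let $t:=\varepsilon^{1/4}$. The functions $z\mapsto\exp(t\operatorname{Re}\sum_\omega x_\omega z_\omega)$, with $x\in\D^\Omega$, form a compact family of continuous functions on this torus. By independence of the coordinates, each has Haar integral at most $(\cosh t)^K\le e^{t^2K/2}$. Hence, for large $\nu$,
$$
\E_s\exp\Big(t\operatorname{Re}\sum_\omega x_\omega z_\omega\Big)\le2e^{t^2K/2}\qquad\text{for all }x\in\D^\Omega.
$$
Let $\gamma$ be a complex number of modulus $1$ whose product with \eqref{E:cube} is non-negative. Sum the last bound over the vectors $\gamma x$ with $x\in\cC$, and apply Jensen's inequality. We get
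$$
\E_s\max_{x\in\cC}\operatorname{Re}\big(\gamma\,\E_{\omega\in\Omega}\,x_\omega z_\omega\big)\le\frac{\log(2|\cC|)}{tK}+\frac t2\ll\varepsilon^{1/4}.
$$
By Lemma~\ref{L:code}, the absolute value of \eqref{E:cube} is therefore $O(\varepsilon^{1/4}\log\log Z)$ for all large $\nu$. This bound tends to $0$ as $Z\to\infty$.
\end{proof}

\section{An orthogonality criterion}\label{S:crit}

\subsection{Statement and sketch of the proof}
A \emph{test function} is a sequence $\Phi=(\Phi_\nu)$ of measurable functions $\R\to\mathbb C$ that are uniformly bounded and supported in a common compact set. For $a\in\R$ we put $U_a\Phi(s):=\Phi(s+a)$.

\begin{proposition}\label{P:crit}
Let $X\to\infty$, let $y=y(s):=Xe^s$, and let $J$ be a fixed compact interval. Let $\cV$ be a complex vector space of test functions that contains $\one_J$ and is invariant under every $U_a$. Suppose that
\begin{equation}\label{E:hyp}
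\int_\R\Phi\,\overline{\Phi'}\,\e(\xi y)\,ds\to0\qquad\text{for all }\Phi,\Phi'\in\cV\text{ and }\xi\in\Z\setminus\{0\}.
\end{equation}
Then for every multiplicative $f\colon\N\to[-1,1]$, which may depend on $\nu$, every fixed $b\in\N$, and every $\Phi\in\cV$, we have
$$
\int_Jf(\fl y)\,g_b(y)\,\Phi\,ds=M(f;X)\int_J\Phi\,ds+o(1).
$$
\end{proposition}

The criterion of Daboussi and K\'atai would require the correlations of $U_{\log p}\Phi$ with $U_{\log q}\Phi$ to be small for distinct primes $p,q$. This is the case $\xi=0$, about which we assume nothing. We get around it by replacing $\Phi$ with the projection of $f-M(f;X)$ onto $\cV$. The projection inherits \eqref{E:hyp} from $\cV$. Since it commutes with dilations, it also inherits from $f$ a bound for averages of dilates, which comes from Theorem~\ref{T:MR}. These two properties force it to vanish.

\subsection{Short sums with a prescribed prime factor}
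Fix $\eta\in(0,1)$ and $b\in\N$. For large $Q$, let $\cQ=\cQ(Q)$ be the set of primes in $(Q,(1+\eta)Q]$, and let $H:=Q/b$. Given numbers $c_q\in[-1,1]$, put
$$
\Sigma_f(y):=b\,\E_{q\in\cQ}\,c_q\sum_{y-H<qn\le y}f(n).
$$
The inner sum has at most one term, so $|\Sigma_f|\le b$ when $|f|\le1$.

\begin{lemma}\label{L:short}
We have
$$
\lim_{Q\to\infty}\ \limsup_{Y\to\infty}\ \sup_{f,(c_q)}\ \frac1Y\int_Y^{2Y}\Big|\Sigma_f(y)-M(f;Y)\,\E_{q\in\cQ}\,\frac{c_qQ}q\Big|\,dy=0,
$$
where $f$ ranges over the multiplicative functions $\N\to[-1,1]$.
\end{lemma}

\begin{proof}
Let $\Delta:=|\cQ|/Q$, so that $\Delta\asymp_\eta1/\log Q$. With $a(N):=\sum_{q\in\cQ,\,q\mid N}c_qf(N/q)$ we have
$$
\Delta\,\Sigma_f(y)=\frac1H\sum_{y-H<N\le y}a(N).
$$
By \eqref{E:Lip}, as $Y\to\infty$,
$$
\frac1Y\sum_{Y\le N\le2Y}a(N)=\Delta\,M(f;Y)\,\E_{q\in\cQ}\,\frac{c_qQ}q+o(1).
$$
So we have to show that the mean absolute difference between the short and the long averages of $a$ is small compared with $\Delta$.

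Let $f'$ and $f''$ be the multiplicative functions that agree with $f$ at powers of primes outside $\cQ$ and vanish at powers of primes in $\cQ$, with the one exception that $f'(q)=c_q$ for $q\in\cQ$. Take $\cS$ from Theorem~\ref{T:MR} and let $a':=(f'-f'')\one_\cS$. By that theorem and the Cauchy--Schwarz inequality, for large $Y$ the mean absolute difference between the short and the long averages of $a'$ is $O((\log H)^{-19})$.

For $N\in[Y,2Y]$, we have $a(N)=a'(N)$ if $N$ has no prime factor in $\cQ$. This also holds if $N\in\cS$ and $N$ has exactly one such factor, counted with multiplicity. In the remaining cases, $|a(N)-a'(N)|$ is at most twice the number of factorizations $N=qn$ with $q\in\cQ$. In each of these factorizations, either $n$ has a prime factor in $\cQ$, or $n$ has no prime factor in one of the intervals $[P_i,P_i']$. The standard upper bound sieve therefore gives, for large $Y$,
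$$
\frac1Y\sum_{Y\le N\le2Y}|a(N)-a'(N)|\ll\Delta\Big(\Delta+\frac{\log\log H}{\log H}\Big).
$$
The ends of the interval $[Y,2Y]$ contribute $O_Q(1/Y)$. Thus the upper limit in the statement is
$$
\ll\Delta+\frac{\log\log H}{\log H}+\frac{1}{\Delta(\log H)^{19}},
$$
which tends to $0$ as $Q\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:crit}}
Implied constants in this proof depend only on $b$ and $J$.

\medskip
\noindent\textbf{Step 1 (A projection).}
It suffices to prove convergence along an arbitrary non-principal ultrafilter; in this proof, $\lim$ denotes the limit along it. On bounded sequences in $L^2(\R)$ consider the form
$$
\ip\Phi{\Phi'}:=\lim\int_\R\Phi_\nu\,\overline{\Phi'_\nu}\,ds.
$$
Let $\cH$ be the Hilbert space obtained by dividing out the null vectors and completing. The $U_a$ act on $\cH$ as a commutative group of unitary operators. Let $\cK$ be the closure of $\cV$ in $\cH$. It is invariant under this group, so the orthogonal projection $\Pi$ onto $\cK$ commutes with every $U_a$.

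For every fixed step function $g$ of period $1$ we have
\begin{equation}\label{E:ind}
\ip{g(y)\Phi}{\Phi'}=\Big(\int_0^1g\Big)\ip\Phi{\Phi'}\qquad\text{for all }\Phi,\Phi'\in\cK.
\end{equation}
For $\Phi,\Phi'\in\cV$, this follows from \eqref{E:hyp} by approximating $g$ in $L^1[0,1]$ by trigonometric polynomials, the error being controlled by \eqref{E:equi}. It extends to $\cK$ by continuity.

Let $m:=\lim M(f;X)$, and put
$$
G:=\one_J\,f(\fl y)\,g_b(y),\qquad F:=G-m\,\one_J\,g_b(y),\qquad\Theta:=\Pi F.
$$
By \eqref{E:ind}, we have $\ip F\Phi=\ip G\Phi-m\ip{\one_J}\Phi$ for every $\Phi\in\cK$. As $F$ is real, the proposition will follow once we show that $\Theta=0$.

By \eqref{E:Lip} we have $\ip G{\one_J}=m|J|$, so $\ip\Theta{\one_J}=\ip F{\one_J}=0$. Hence
\begin{equation}\label{E:Theta}
\norm\Theta^2=\ip F\Theta=\ip G\Theta.
\end{equation}
Note also that $\norm\Theta\le\norm F\ll1$.

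\medskip
\noindent\textbf{Step 2 (Extracting a prime factor).}
Fix $\eta\in(0,1)$ and a large number $Q_0$. For each prime $q$ let $c_q:=\lim f(q)$, and for $Q\ge Q_0$ let
$$
L_Q:=\E_{q\in\cQ(Q)}\,c_q\,U_{\log q}.
$$
We claim that
\begin{equation}\label{E:Katai}
\norm\Theta^2\ll\eta^{1/2}+\sup_{Q\ge Q_0}\norm{L_Q\Theta}.
\end{equation}

Let $q$ range over the union of the sets $\cQ(Q)$ with $Q=Q_0(1+\eta)^i$ and $0\le i<i_1$. Put $W:=\sum_q1/q$; this tends to infinity with $i_1$, and we assume that $W\ge1$. By \eqref{E:equi}, the events $q\mid\fl y$ are asymptotically independent and have probabilities $1/q$. Hence
$$
\Big\Vert G-\frac1W\sum_q\one_{q\mid\fl y}\,G\Big\Vert\ll W^{-1/2}.
$$
The two conditions $q\mid\fl y$ and $\{y\}<1/b$ together say that $\{y/q\}<1/(bq)$. Put
$$
B_q:=b\,\one_J\,f(\fl{y/q})\,\one_{\{y/q\}<1/(bq)}.
$$
Then $\one_{q\mid\fl y}G=f(q)B_q$ except where $q^2\mid\fl y$, and $\norm{\one_J\sum_q\one_{q^2\mid\fl y}}\ll1$. So \eqref{E:Theta} gives
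\begin{equation}\label{E:TK}
\norm\Theta^2=\frac1W\sum_qc_q\,\ip{U_{\log q}B_q}{U_{\log q}\Theta}+O(W^{-1/2}).
\end{equation}

For real $x\ge1$ let $C_x:=b\,\one_{J-\log x}\,f(\fl y)\,\one_{\{y\}<1/(bx)}$. Then $U_{\log q}B_q=C_q$. If $q\in\cQ(Q)$, both $C_q$ and $C_Q$ are supported in the set $E$ where $\{y\}<1/(bQ)$, and \eqref{E:equi} gives
$$
\norm{C_Q}\ll Q^{-1/2},\qquad\norm{C_q-C_Q}\ll\eta^{1/2}Q^{-1/2}.
$$
The key point is that elements of $\cK$ cannot concentrate on $E$. Indeed, \eqref{E:ind} gives
$$
\norm{\one_E\,\Phi}=(bQ)^{-1/2}\norm\Phi\qquad\text{for every }\Phi\in\cK.
$$
We apply this to $U_{\log q}\Theta$ and to $L_Q\Theta$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{q\in\cQ(Q)}c_q\ip{C_q}{U_{\log q}\Theta}
&=|\cQ(Q)|\,\ip{C_Q}{L_Q\Theta}+O\Big(\eta^{1/2}\frac{|\cQ(Q)|}Q\Big)\\
&\ll\big(\norm{L_Q\Theta}+\eta^{1/2}\big)\sum_{q\in\cQ(Q)}\frac1q.
\end{align*}
Inserting this in \eqref{E:TK} and letting $i_1\to\infty$ proves \eqref{E:Katai}.

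\medskip
\noindent\textbf{Step 3 (Returning to the multiplicative function).}
The operator $L_Q$ commutes with $\Pi$ and with its own adjoint. Therefore
$$
\norm{L_Q\Theta}=\norm{\Pi L_QF}\le\norm{L_QF}=\norm{L_Q^*F}.
$$
Explicitly,
$$
L_Q^*F=b\,\E_{q\in\cQ(Q)}\,c_q\,\one_{J+\log q}\,\big(f(\fl{y/q})-m\big)\,\one_{y-q\fl{y/q}<q/b}.
$$
We replace $J+\log q$ by $J+\log Q$, and $q/b$ by $H=Q/b$. By \eqref{E:equi}, this changes each term by $O(\eta^{1/2})$ in norm. Thus
$$
\norm{L_Q^*F}\le\big\Vert\one_{J+\log Q}\,\big(\Sigma_f(y)-m\,\Sigma_1(y)\big)\big\Vert+O(\eta^{1/2}),
$$
where $\Sigma_1$ corresponds to the constant function $1$.

As $s$ runs over $J+\log Q$, the number $y$ stays in $O(1)$ intervals $[Y,2Y]$ with $Y$ a fixed multiple of $X$. For each of them $\lim M(f;Y)=m$, by \eqref{E:Lip}. Apply Lemma~\ref{L:short} to $f$ and to $1$. The main terms cancel, and the functions are bounded by $b$, so the norm on the right tends to $0$ as $Q\to\infty$.

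Letting $Q_0\to\infty$ in \eqref{E:Katai}, we get $\norm\Theta^2\ll\eta^{1/2}$. Since $\eta$ is arbitrary, $\Theta=0$. \qed

\subsection{Proof of Theorem~\ref{T:master}}
By approximating $w$ with step functions, we may assume that $w=1$. It suffices to prove the claim along subsequences on which $\beta_0$ converges. We take $\beta_0s$ as a new variable, which does not change $X_0$ or the ratios $\rho_j$. The interval $\beta_0J$ converges and the integrands are bounded, so we may assume that $\beta_0=1$ and that $J$ is still fixed.

Let $\cV$ be the linear span of the functions \eqref{E:Psi}. It contains $\one_J$, and it is closed under translations, products, and complex conjugation. So Proposition~\ref{P:freq} gives \eqref{E:hyp} with $y=y_0$. We conclude by applying Proposition~\ref{P:crit} with $f=f_0$, $b=b_0$, and $\Phi=\one_JF_1\cdots F_k$. \qed

\section{Proofs of the main results}

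\subsection{From sums to integrals}
The weights $g_b$ allow us to recover sums over the integers.

\begin{lemma}\label{L:disc}
Let $X\to\infty$, and let $\Gamma(x)$ be a product of a fixed number of factors $p(\fl{\phi(x)})$, where $p\colon\Z\to\D$. Suppose that in each factor one of the following holds:
\begin{itemize}
\item $\phi(x)=ax$, with $a\in\N$ fixed;
\item $\phi(x)=Y(x/X)^\beta$, where $Y\ll X$, $|\beta-1|\,Y\to\infty$, and $|\beta|$ stays between two positive constants.
\end{itemize}
Then, for every large fixed $b$,
$$
\frac1X\sum_{AX<n\le BX}\Gamma(n)=\int_{\log A}^{\log B}\Gamma(Xe^s)\,g_b(Xe^s)\,e^s\,ds+O(1/b)+o(1),
$$
where the implied constant does not depend on $b$.
\end{lemma}

\begin{proof}
Up to $O(1/X)$, the integral equals $\frac1X\sum_{AX<n\le BX}b\int_n^{n+1/b}\Gamma(x)\,dx$. So it suffices to show that each function $\fl\phi$ is constant on $[n,n+1/b)$ for all but $(O(1/b)+o(1))X$ values of $n$.

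In the first case this holds for every $n$, once $b\ge a$. In the second case $|\phi'|\ll1$, so it can fail only if $\phi(n)$ is within $O(1/b)$ of an integer. Let $\Lambda:=|\beta-1|\,Y$. Then $|\phi''|\asymp\Lambda/X^2$, and van der Corput's second derivative test gives
$$
\sum_{AX<n\le BX}\e(\xi\phi(n))\ll_\xi\Lambda^{1/2}+X\Lambda^{-1/2}=o(X)
$$
for each integer $\xi\ne0$. Hence $\phi(n)$ is asymptotically equidistributed modulo $1$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:bent}}
In all three cases $\phi(x)=X_0(x/X)^{\beta_0}$, where $X_0=\phi(X)\ll X$ and $|\beta_0-1|X_0\to\infty$. So Lemma~\ref{L:disc} applies to both averages in the statement.

Consider the configuration whose coordinate $0$ is $y_0(s)=\phi(Xe^s)$, with function $f_0$ and $b_0=1$. For $1\le j\le k$ take $y_j(s)=a_jXe^s$, with function $f_j$, shift $h_j$, and $b_j=1$. Add one more coordinate $y_{k+1}(s)=Xe^s$, with function $1$, shift $0$, and $b_{k+1}=b$. All the ratios $\rho_j$ equal $\beta_0$. By Lemma~\ref{L:nonres}(1) in cases (a) and (b), and by Lemma~\ref{L:nonres}(3) in case (c), the configuration is non-resonant.

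Theorem~\ref{T:master}, with $w(s)=e^s$, now gives the asserted identity up to an error $O(1/b)+o(1)$. It remains to let $b\to\infty$. \qed

\subsection{Proof of Theorem~\ref{T:indep}}
Put $\beta_0=c_0=1$, $X_j=c_jX$, $h_j=0$, $b_0=b$, and $b_j=1$ for $j\ge1$. By Lemma~\ref{L:disc}, the average in the statement equals
$$
\frac1{B-A}\int_{\log A}^{\log B}e^s\,F_0\cdots F_k\,ds+O(1/b)+o(1).
$$
We remove the factors one at a time, in increasing order of $|\beta_i|$. When it is the turn of $F_i$, the ratios $\beta_i/\beta_j$ for the other remaining indices $j$ are rational and have absolute value in $(0,1)$. By Lemma~\ref{L:nonres}(1), we may apply Theorem~\ref{T:master} with $i$ in the role of $0$. This replaces $F_i$ by $M(f_i;X_i)$, which is $M(f_i;X)+o(1)$ by \eqref{E:Lip}. For the last factor, the same replacement follows directly from \eqref{E:Lip}. Letting $b\to\infty$ proves the theorem for rational exponents.

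For real exponents we use Lemma~\ref{L:nonres}(2) instead. For each $i$ and each non-empty set $V\subset\{0,\ldots,k\}\setminus\{i\}$, the map $(\beta_1,\ldots,\beta_k)\mapsto(\beta_i/\beta_j)_{j\in V}$ is a submersion on $(\R\setminus\{0\})^k$. So the preimage of $\mathcal N_{|V|}$ is null. Outside the union of these finitely many null sets, the argument is unchanged. \qed

\subsection{Proof of Theorem~\ref{T:geom}}
After shifting $n$, we may assume that $0=h_1<\cdots<h_r$. Let
$$
I(n,m):=\int_{\theta_0}^{\theta_1}\prod_{i=1}^r\lambda(\fl{\theta^{n+h_i}})\,\lambda(\fl{\theta^{m+h_i}})\,d\theta.
$$
The integral in the theorem equals $\int_0^1\!\int_0^1I(\lceil uN\rceil,\lceil vN\rceil)\,du\,dv$. By symmetry and dominated convergence, it suffices to find a countable set $\mathcal Z$ such that
\begin{equation}\label{E:Inm}
I(n,m)\to0\qquad\text{whenever }n\to\infty\text{ and }m/n\to x_0\in(1,\infty)\setminus\mathcal Z.
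\end{equation}

\medskip
\noindent\textbf{Step 1 (Reduction to a configuration).}
Split $[\theta_0,\theta_1]$ into intervals $[\vartheta,\vartheta e^{1/n}]$ and a remainder of length $O(1/n)$. On such an interval write $\theta=\vartheta e^{s/n}$ with $s\in[0,1]$, so that $d\theta=(1+O(1/n))(\vartheta/n)\,ds$. It suffices to show that the integral of the product over $s\in[0,1]$ tends to $0$ for every choice of $\vartheta=\vartheta_\nu\in[\theta_0,\theta_1]$.

We have $\theta^a=\vartheta^ae^{(a/n)s}$. So the product comes from a configuration with $k=2r-1$, in which $y_0=\theta^n$ and $X_0\ge\theta_0^n$. Its ratios $\rho_1,\ldots,\rho_k$ are
\begin{equation}\label{E:ratios}
\frac n{n+h_i}\quad(2\le i\le r),\qquad\frac n{m+h_i}\quad(1\le i\le r).
\end{equation}
Since $M(\lambda;X_0)\to0$, Theorem~\ref{T:master} gives \eqref{E:Inm}, provided that this configuration is non-resonant.

\medskip
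\noindent\textbf{Step 2 (No relation holds identically).}
Fix a finitely supported family of integers $(c_\omega)$, not all zero, and let
$$
P(n,m):=\sum_\omega c_\omega\exp\Big(\sum_{j=1}^k\rho_j(n,m)\,\ell_j(\omega)\Big).
$$
Each function in \eqref{E:ratios} has a simple pole along a line in $\mathbb C^2$, and these $k$ lines are distinct. The function $P$ is holomorphic on their complement, which is connected. We claim that $P$ is not identically zero.

Suppose that it is. Let $\ell^*$ be the largest value of $\ell_1(\omega)$ with $c_\omega\ne0$, and let $P_1$ be the part of the sum with $\ell_1(\omega)=\ell^*$. The function $e^{-\rho_1\ell^*}P_1$ does not involve $\rho_1$, so it is holomorphic near a generic real point of the polar line of $\rho_1$. Approach such a point along a real transversal, from the side on which $\rho_1\to+\infty$. Since $P=0$, this function is $O(e^{-c\rho_1})$ for some $c>0$. It therefore vanishes to infinite order, and hence identically, on the transversal. Varying the point, we see that $P_1$ is identically zero.

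We repeat the argument for $P_1$ with $\rho_2$, and continue up to $\rho_k$. The vectors $(\ell_j(\omega))_j$ are distinct, so we end with a single non-zero term that vanishes identically. This contradiction proves the claim.

\medskip
\noindent\textbf{Step 3 (Non-resonance).}
In the variables $x=m/n$ and $t=1/n$, the ratios \eqref{E:ratios} are $1/(1+h_it)$ and $1/(x+h_it)$. So $P$ is real analytic near $\{x>0,\ t=0\}$. By Step~2, there are an integer $a\ge0$ and a real analytic function $p$ on $(0,\infty)$, not identically zero, such that
$$
P=t^a\big(p(x)+O(t)\big),
$$
locally uniformly in $x$. Let $\mathcal Z$ be the union of the zero sets of the functions $p$ over all families $(c_\omega)$. This set is countable. If $m/n\to x_0\notin\mathcal Z$, then for every family we have $X_0|P|\gg\theta_0^n\,n^{-a}\to\infty$. So the configuration is non-resonant, which proves \eqref{E:Inm} and the theorem. \qed

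\end{document}
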